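\documentclass[3p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Tbd}{\mathcal{T}_{\rm bd}}
\newcommand{\Rbd}{\mathcal{R}_{\rm bd}}

\begin{document}

\begin{frontmatter}

\title{A sum rule for the dip and the scaling laws of elastic proton-proton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bump-to-dip position ratio $\Tbd$ of the elastic $pp$ cross section at the LHC,
so far an empirical constant, can be computed from the depth of the dip and the rate at which the
dip moves with energy. Assuming that the complex zero of the amplitude behind the dip remains
isolated under crossing, we derive a finite-energy sum rule for its trajectory. The sum rule needs
no scaling ansatz, holds to all orders in the real part, and does not depend on a model of the
odderon. If there is no odderon at the dip, it forces a scaling law to be a power law, with an
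exponent fixed by the shape of the cross section at one energy. A closed formula without free
parameters then gives $\Tbd=1.33$. Including the known curvature of the background we obtain
$1.352\pm0.006\pm0.010$, while the measured value is $1.355\pm0.011$. If an odderon is allowed,
the sum rule determines the energy average of the $p\bar p$ zero from $pp$ data, up to a twofold
ambiguity.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The TOTEM measurements at $W=\sqrt{s}=2.76$--$13$~TeV \cite{T276,T8,T13} have established that the
elastic $pp$ cross section at the LHC has one dip, at $|t|_{\rm d}$, followed by one bump, at
$|t|_{\rm b}$. No such structure is visible in $p\bar p$ scattering at 1.96~TeV, and the difference
has been attributed to the odderon \cite{D0TOTEM}. The shape of the $pp$ structure is described by
two ratios,
\begin{equation}
\Tbd=\frac{|t|_{\rm b}}{|t|_{\rm d}}\,,\qquad
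\Rbd=\frac{d\sigma_{\rm el}/d|t|_{\rm b}}{d\sigma_{\rm el}/d|t|_{\rm d}}\,.
\end{equation}
Baldenegro, Prasza{\l}owicz, Royon and Sta\'sto \cite{BPRS} found that $\Tbd$ is the same at the ISR
and at the LHC. In line with Ref.~\cite{BRS}, they also found that the LHC data in the dip-bump
region obey
\begin{equation}
\frac{d\sigma_{\rm el}}{d|t|}=g(s)\,\Phi\big(f(s)|t|\big),
\label{eq:scaling}
\end{equation}
where $f\propto W^{\beta}$ and $g\propto W^{\alpha}$ were assumed to be powers, with
$\alpha\simeq0.66$. We shall use the values
\begin{equation}
\Tbd=1.355\pm0.011,\qquad \beta=0.1686\pm0.0027,\qquad \Rbd=1.77\pm0.01 .
\label{eq:data}
\end{equation}
The first two are from Ref.~\cite{BPRS} and the third is the 13~TeV result \cite{T13}. In
Ref.~\cite{BPRS} these are three unrelated numbers.

Later work has combined scaling with crossing. Following Refs.~\cite{DdD,DdDK}, Prasza{\l}owicz
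\cite{P25} continued a geometrically scaling amplitude to $s\to-is$. To first order in the real
part he obtained $\Rbd=c_0(1+\rho^2)/\rho^2$, where $\rho$ is the forward real-to-imaginary ratio
and $c_0$ is adjusted to the data. A scaling odderon was added in Ref.~\cite{P26}. In
Refs.~\cite{PG,VGPR} the same continuation was applied to a fitted sum of two exponentials. Li
\cite{Li} computed $\Tbd$ in eikonal models and found that those he considered do not reproduce
$\Tbd$ and $\Rbd$ together. Each of these studies starts from an ansatz for the energy dependence
of the whole amplitude, and none of them derives the measured value of $\Tbd$ from $\beta$.

In this Letter we follow a single point of the amplitude, namely the complex zero
$-t=z=|z|e^{i\theta}$ that produces the dip. Let $\bar\theta$ be the corresponding angle in
$p\bar p$ scattering. Under one analyticity hypothesis, stated in Sec.~\ref{sec:sumrule}, we prove
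that
\begin{equation}
\langle\theta\rangle+\langle\bar\theta\rangle=\frac{\pi}{2}\,\beta ,
\label{eq:intro1}
\end{equation}
up to a small and explicitly bounded remainder. The brackets are energy averages with known
weights. If the cross section scales and $\bar\theta=\theta$, it follows that
\begin{equation}
\Tbd=\frac{1+e^{\eta}\tan(\pi\beta/4)}{1+e^{-\eta}\tan(\pi\beta/4)}\,,
\qquad \eta-\tanh\eta=\tfrac12\ln\Rbd ,
\label{eq:intro2}
\end{equation}
when the factor multiplying the zero is exponential between the dip and the bump. We bound the
corrections for a general factor and compute them exactly for the two-exponential amplitude.

The tools are classical. Zeros were used as amplitude variables in the 1970s
\cite{Barrelet,Pennington}, and were related to asymptotic scaling in Ref.~\cite{AKM}. Dispersion
relations for a logarithm \cite{Omnes} and finite-energy contours \cite{DHS} are older still. It is
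also known that the energy dependence of a $C$-even amplitude fills the dip \cite{DdDK,DL}, and for
the ansatz of Refs.~\cite{DdD,P25} with a power-like radius, $\theta=\pi\beta/4$ can be read off
directly. To our knowledge, the general sum rule (\ref{eq:intro1}), the relation (\ref{eq:intro2})
and the bounds around it are new. We perform no fits. All numbers come from inserting published
values into closed formulas.

We proceed as follows. Section~\ref{sec:zero} relates $\theta$ to the two ratios, and
Sec.~\ref{sec:sumrule} contains the derivation of the sum rule. In Sec.~\ref{sec:LHC} we apply it to
the LHC scaling, and in Sec.~\ref{sec:twoexp} we refine the result for the two-exponential
amplitude. Other scaling laws and the odderon are discussed in Sec.~\ref{sec:other}. We conclude in
Sec.~\ref{sec:summary}.

\section{Dip and bump structure from a complex zero}
\label{sec:zero}

We put $x=-t$ and $S=d\sigma_{\rm el}/d|t|=|\mathcal{A}(s,x)|^2$. As in the works quoted above, we
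keep one amplitude and neglect spin, the Coulomb term, and corrections of order $m^2/s$ and
$|t|/s$. In this limit we take $\mathcal{A}$ to be analytic for ${\rm Re}\,x>0$. Let
$z=|z|e^{i\theta}$, with $0<|\theta|<\pi/2$, be the zero next to the dip. For real $x$ we define the
background $G$ and its local slope $k$ by
\begin{equation}
S(x)=|x-z|^2\,G(x),\qquad k(x)=-\frac{d\ln G}{dx}\,.
\end{equation}
The analytic continuation of $S$ is $\mathcal{A}(x)\mathcal{A}(x^*)^*$, which vanishes at $z$ and
$z^*$. Hence $|z|$ and $|\theta|$ are properties of the cross section, while the sign of $\theta$ is
not.

It is convenient to write $x=|{\rm Im}\,z|\,(\cot|\theta|+u)$ and $\kappa=|{\rm Im}\,z|\,k$. Then
\begin{equation}
\frac{d\ln S}{du}=P(u)-\kappa(u),\qquad P(u)=\frac{2u}{1+u^2}\,.
\end{equation}
We have $P=\kappa$ at the dip $u_{\rm d}$ and at the bump $u_{\rm b}$, and $P\ge\kappa$ between them.
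The two ratios are
\begin{equation}
\Tbd=\frac{\cot|\theta|+u_{\rm b}}{\cot|\theta|+u_{\rm d}}\,,\qquad
\ln\Rbd=\int_{u_{\rm d}}^{u_{\rm b}}(P-\kappa)\,du .
\label{eq:TR}
\end{equation}

Suppose first that the slope is constant on this interval, $\kappa=1/\cosh\eta$. The roots of
$P=\kappa$ are $u=e^{\mp\eta}$, and the integral in (\ref{eq:TR}) becomes
\begin{equation}
I(\kappa)\equiv\int_{P\ge\kappa}(P-\kappa)\,du=2(\eta-\tanh\eta).
\end{equation}
From now on we \emph{define} $\eta>0$ by $\ln\Rbd=2(\eta-\tanh\eta)$. For an exponential background
we have thus found
\begin{equation}
\Tbd=\mathcal{T}_0\equiv\frac{\cot|\theta|+e^{\eta}}{\cot|\theta|+e^{-\eta}}\,.
\label{eq:T0}
\end{equation}
The value of the slope has dropped out. A real zero multiplying an exponential was considered in
Ref.~\cite{Dremin}.

In practice the background flattens slowly with $x$. Let $k$ be any positive non-increasing
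function between the dip and the bump, with
\begin{equation}
k_{\rm d}\le(1+\varepsilon)\,k_{\rm b},\qquad 0<\varepsilon\le\tfrac12\ln\Rbd .
\label{eq:eps}
\end{equation}
Define $\eta_\pm>0$ by $\cosh\eta_\pm=(1+\varepsilon)^{\pm1}\cosh\eta$, which is possible because
$\cosh\eta-1>\eta-\tanh\eta\ge\varepsilon$. Then
\begin{equation}
\frac{\cot|\theta|+e^{\eta}}{\cot|\theta|+e^{-\eta_-}}\;\le\;\Tbd\;\le\;
\frac{\cot|\theta|+e^{\eta_+}}{\cot|\theta|+e^{-\eta}}\,.
\label{eq:bracket}
\end{equation}

To prove this, note that $0<P(u_{\rm b})\le P(u_{\rm d})$. Since $P$ increases on $[0,1]$, we must
have $u_{\rm b}>1$. If also $u_{\rm d}\ge1$, then
$P-\kappa\le\kappa_{\rm d}-\kappa_{\rm b}\le\varepsilon P(u_{\rm b})$ on the whole interval. This
would give $\ln\Rbd\le\varepsilon u_{\rm b}P(u_{\rm b})<2\varepsilon$, contrary to (\ref{eq:eps}).
Therefore $u_{\rm d}<1<u_{\rm b}$, and the interval contains the set on which $P\ge\kappa_{\rm d}$.
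From $\kappa_{\rm b}\le\kappa\le\kappa_{\rm d}$ and $P\ge\kappa$ we get
\begin{equation}
I(\kappa_{\rm d})\le\ln\Rbd\le I(\kappa_{\rm b}).
\end{equation}
The function $I$ is decreasing, so $\kappa_{\rm b}\le1/\cosh\eta\le\kappa_{\rm d}$. Together with
(\ref{eq:eps}) this yields $e^{-\eta}\le u_{\rm d}\le e^{-\eta_-}$ and
$e^{\eta}\le u_{\rm b}\le e^{\eta_+}$, and (\ref{eq:bracket}) follows from (\ref{eq:TR}).

For $\Rbd=1.77$ one has $\eta=1.078$. With $\Tbd=1.355$, Eq.~(\ref{eq:T0}) gives $|\theta|=0.142$.
The parametrization of the data used in Sec.~\ref{sec:twoexp} has $\varepsilon\simeq0.1$. Allowing
twice that, Eq.~(\ref{eq:bracket}) gives
\begin{equation}
0.11\le|\theta|\le0.15 .
\label{eq:thetarange}
\end{equation}
So far we have used only the shape of the cross section at a single energy.

\section{Sum rule for the motion of the dip}
\label{sec:sumrule}

By analyticity and crossing, the $pp$ amplitude $\mathcal{A}$ and the $p\bar p$ amplitude
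$\bar{\mathcal{A}}$ are boundary values of one function $F(s,x)$, analytic for ${\rm Im}\,s>0$:
\begin{equation}
F(s,x)=s\,\mathcal{A}(s,x),\qquad F(-s,x)=\big[s\,\bar{\mathcal{A}}(s,x^*)\big]^*,\qquad s>0 .
\label{eq:crossing}
\end{equation}
Both the $C$-even and the $C$-odd exchanges are included in $F$. Let $D$ be the half-annulus
$s_-\le|s|\le s_+$, ${\rm Im}\,s\ge0$. We make the following hypothesis:
\begin{quote}
\emph{The dip zero can be followed continuously through $D$ as a simple zero $z(s)$ of $F(s,x)$,
with ${\rm Re}\,z>0$.}
\end{quote}
By the implicit function theorem $z(s)$ is then analytic inside $D$, and so is $\ln z(s)$. By
(\ref{eq:crossing}), $\bar z(s)\equiv z(-s)^*=|\bar z|e^{i\bar\theta}$ is a zero of the $p\bar p$
amplitude. In the absence of $C$-odd exchange $\bar{\mathcal{A}}=\mathcal{A}$, and we take it as part
of the hypothesis that the zero reached in this way is the dip zero itself, $\bar z=z$.

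The hypothesis is not a consequence of axiomatic field theory, since two zeros could collide at a
complex energy. It is, however, much weaker than a scaling ansatz. It holds for
$F=N(s)\,\Psi\big(xR^2(-is)\big)$ with a slowly varying radius, which includes the scaling pomeron
amplitudes of Refs.~\cite{DdD,P25,PG}, because there $z={\rm const}/R^2(-is)$. By Rouch\'e's theorem
it survives the addition of any analytic term, of either signature, that is smaller than $|F|$ on
a circle isolating this zero. It also survives multiplication by any analytic factor without zeros,
such as $e^{-b(s)x}$, however strongly this factor breaks scaling.

Choose two energies with $s_-<s_1<s_2<s_+$, and put $L=\ln(s_2/s_1)$ and $z_{1,2}=z(s_{1,2})$. For a
$pp$ quantity $X$ and a $p\bar p$ quantity $\bar X$ we define
\begin{equation}
\langle X\rangle=\frac1L\,{\rm P}\!\!\int_{s_-}^{s_+}\frac{(s_2-s_1)\,X(s)\,ds}{(s-s_1)(s_2-s)}\,,
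\qquad
\langle\bar X\rangle=\frac1L\int_{s_-}^{s_+}\frac{(s_2-s_1)\,\bar X(s)\,ds}{(s+s_1)(s+s_2)}\,.
\label{eq:averages}
\end{equation}
The $p\bar p$ weight is positive. Both weights integrate to unity on $(0,\infty)$, and the cutoffs
change this by at most $\delta/L$, where
\begin{equation}
\delta=\frac{s_-}{s_1-s_-}+\frac{s_2}{s_+-s_2}\,.
\end{equation}
We measure $z$ in units of $|z_1|$ and denote by $M$ the maximum of $|\ln z|$ on the two arcs of
$D$. The sum rule reads
\begin{equation}
\langle\ln z\rangle-\langle\ln\bar z^{\,*}\rangle=\frac{i\pi}{L}\,\ln\frac{z_1}{z_2}+E,
\qquad |E|\le\frac{\pi M\delta}{L}\,.
\label{eq:master}
\end{equation}

For the proof we integrate $K(s)\ln z(s)$, with
\begin{equation}
K(s)=\frac1{s-s_1}-\frac1{s-s_2}=\frac{s_2-s_1}{(s-s_1)(s_2-s)}\,,
\end{equation}
counterclockwise along the boundary of $D$, passing above $s_1$ and $s_2$. By Cauchy's theorem the
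integral vanishes. The positive axis contributes $L\langle\ln z\rangle$, and the negative axis
contributes $-L\langle\ln\bar z^{\,*}\rangle$. The two small semicircles give $-i\pi\ln(z_1/z_2)$.
The contributions of the inner and outer arcs are bounded, respectively, by
\begin{equation}
\frac{\pi M s_-(s_2-s_1)}{(s_1-s_-)(s_2-s_-)}\le\frac{\pi M s_-}{s_1-s_-}\,,\qquad
\frac{\pi M s_+(s_2-s_1)}{(s_+-s_1)(s_+-s_2)}\le\frac{\pi M s_2}{s_+-s_2}\,.
\end{equation}
Adding these terms and dividing by $L$ we arrive at (\ref{eq:master}).

The imaginary and real parts of (\ref{eq:master}) are
\begin{align}
\langle\theta\rangle+\langle\bar\theta\rangle&=\frac{\pi}{2}\,\beta_{12}+{\rm Im}\,E,
\qquad \beta_{12}=\frac{\ln|z_1/z_2|}{\ln(W_2/W_1)}\,,
\label{eq:SR1}\\
\langle\ln|z|\rangle-\langle\ln|\bar z|\rangle&=\frac{\pi}{L}\,
\big[\theta(s_2)-\theta(s_1)\big]+{\rm Re}\,E .
\label{eq:SR2}
\end{align}
According to (\ref{eq:SR1}), the speed of the zero fixes the sum of the two angles. An odderon can
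only change the way in which this sum is shared between $pp$ and $p\bar p$.

For the LHC we take $W_1=2.76$~TeV and $W_2=13$~TeV, so that $L=3.10$. With $W_-=62.5$~GeV and
$W_+=600$~TeV we get $|E|\le10^{-3}M$. The dip position changes by a factor of 2.2 between $W_-$ and
$W_1$, so $M$ is expected to be of order unity. We therefore drop terms of order $\delta$ in the
numerical estimates.

\section{Scaling at the LHC}
\label{sec:LHC}

Let the cross section obey (\ref{eq:scaling}) in the dip-bump region for $s_1\le s\le s_2$, with
arbitrary positive continuous functions $f$ and $g$. Then
\begin{equation}
S(s,x)=\frac{g(s)}{g(s_1)}\,S\Big(s_1,\frac{f(s)}{f(s_1)}\,x\Big)
\end{equation}
on an interval of $x$, and by analytic continuation for all ${\rm Re}\,x>0$. Hence $f(s)z(s)$ belongs
to a fixed discrete set. Being continuous, it is constant:
\begin{equation}
\theta(s)=\theta_0,\qquad |z(s)|\propto1/f(s)\propto|t|_{\rm d}.
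\end{equation}
In particular, $\beta_{12}$ is the exponent $\beta$ of the dip position. The function $g$ plays no
role.

Suppose that the $pp$ and $p\bar p$ cross sections each scale over a wide energy range. Both angles
are then constant. Taking $s_\pm$ at the ends of this range, Eq.~(\ref{eq:SR1}) gives
$\pi\ln|z_1/z_2|=(\theta_0+\bar\theta_0)L$ for every pair of energies well inside it, up to terms of
order $\delta$. Thus
\begin{equation}
f(s)\propto W^{\beta},\qquad \beta=\frac2\pi\,(\theta_0+\bar\theta_0).
\label{eq:power}
\end{equation}
The power law assumed in Refs.~\cite{BPRS,BRS} is therefore the only possibility, and its exponent
is not a free parameter.

Scaling has been tested only between $W_1$ and $W_2$, so we must also control the contribution of
other energies. Let $v$ be the distance in $\ln s$ from the nearer end of the LHC interval, and
assume that outside this interval
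\begin{equation}
|\theta(s)-\theta_0|\le\Lambda v .
\label{eq:Lambda}
\end{equation}
On either side, the $pp$ and $p\bar p$ weights in (\ref{eq:averages}) are, respectively,
\begin{equation}
-\frac{dv}{L}\left[\frac1{e^v-1}-\frac1{e^{v+L}-1}\right],\qquad
\frac{dv}{L}\left[\frac1{e^v+1}-\frac1{e^{v+L}+1}\right].
\end{equation}
Since $\int_0^\infty v\,dv/(e^v-1)=\pi^2/6$, we have
$|\langle\theta\rangle-\theta_0|\le\pi^2\Lambda/(3L)$. For any $C$-odd exchange compatible with our
hypothesis it follows that
\begin{equation}
\Big|\,\theta_0+\langle\bar\theta\rangle-\frac{\pi\beta}{2}\Big|\le\frac{\pi^2\Lambda}{3L}\,.
\label{eq:withodd}
\end{equation}
If $\bar\theta=\theta$, the two weights partly cancel. The modulus of their sum is at most
$2\,dv/[L(e^{2v}-1)]$, and we obtain
\begin{equation}
\Big|\,\theta_0-\frac{\pi\beta}{4}\Big|\le\frac{\pi^2\Lambda}{12L}\,.
\label{eq:noodd}
\end{equation}
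For the estimates we assume $\Lambda=0.015$. This lets $\theta$ fall from its LHC value to zero at
$W\simeq30$~GeV, where the ISR dip is deepest. The right-hand sides of (\ref{eq:withodd}) and
(\ref{eq:noodd}) are then 0.016 and 0.004.

Without the odderon, the motion of the dip thus predicts
\begin{equation}
\theta_0=\frac{\pi\beta}{4}=0.132\pm0.002\pm0.004 ,
\label{eq:thetapred}
\end{equation}
where the first error is experimental and the second comes from (\ref{eq:noodd}). This lies in the
middle of the range (\ref{eq:thetarange}), which was obtained from the shape alone. Inserting
(\ref{eq:thetapred}) into (\ref{eq:T0}) we arrive at Eq.~(\ref{eq:intro2}), whose central value is
\begin{equation}
\mathcal{T}_0=\frac{7.508+2.939}{7.508+0.340}=1.331 .
\end{equation}
For the same input, every background satisfying (\ref{eq:eps}) with $\varepsilon=0.2$ gives
$1.315\le\Tbd\le1.424$. For comparison, the black disc gives 1.80 and the Gaussian eikonal at 13~TeV
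gives 1.49 \cite{Li}.

\section{Dip-bump structure of the two-exponential amplitude}
\label{sec:twoexp}

The curvature of the background can be treated exactly for the Phillips--Barger amplitude \cite{PB}
used in Refs.~\cite{BPRS,BRS,VGPR},
\begin{equation}
\mathcal{A}=i\left(N_1e^{-B_1x}+N_2\,e^{i\phi}e^{-B_2x}\right),\qquad B_1>B_2>0,\quad N_1>N_2>0 .
\label{eq:PB}
\end{equation}
We shall show that, at fixed $\Rbd$ and $|\theta|$, the ratio $\Tbd$ increases strictly from
$\mathcal{T}_0$ to infinity as $B_1/B_2$ increases from 1 to infinity. Thus $\mathcal{T}_0$ is the
sharp lower bound on $\Tbd$ for all amplitudes (\ref{eq:PB}).

Let $\psi=\pi-|\phi|$, $e^{2\gamma}=B_1/B_2$ and $\xi=(B_1-B_2)x-\ln(N_1/N_2)$. The cross section is
\begin{equation}
S={\rm const}\times e^{-\xi\coth\gamma}\,(\cosh\xi-\cos\psi).
\end{equation}
Its nearest zeros are at $\xi=\pm i\psi$, so that
\begin{equation}
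\tan|\theta|=\frac{\psi}{\ln(N_1/N_2)}\,.
\label{eq:thetaPB}
\end{equation}
The extrema satisfy $\cosh\xi-\cos\psi=\tanh\gamma\,\sinh\xi$, or equivalently
$\cosh(\xi-\gamma)=\cosh\gamma\cos\psi$. A dip exists if and only if $\cosh\gamma\cos\psi>1$. In that
case the dip and the bump lie at $\xi=\gamma(1\mp q)$, where
\begin{equation}
\cosh q\gamma=\cosh\gamma\,\cos\psi,\qquad 0<q<1 ,
\label{eq:q}
\end{equation}
and the two ratios are given by
\begin{equation}
\ln\Rbd=\ln\frac{\sinh\gamma(1+q)}{\sinh\gamma(1-q)}-2q\gamma\coth\gamma,\qquad
\frac{\Tbd+1}{\Tbd-1}=\frac1q\left(1+\frac\psi\gamma\cot|\theta|\right).
\label{eq:TRPB}
\end{equation}

We first show that $q$ increases with $\gamma$ at fixed $\Rbd$. As a function of $q$, $\ln\Rbd$
vanishes at $q=0$ together with its first two derivatives. Taylor's formula therefore gives
\begin{equation}
\ln\Rbd=\int_{-q}^{q}dr\,\frac{(q-|r|)^2}{(1+r)^3}\,H\big(\gamma(1+r)\big),\qquad
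H(\xi)=\frac{\xi^3\cosh\xi}{\sinh^3\xi}\,.
\label{eq:H}
\end{equation}
With $y=2\xi$ one finds
\begin{equation}
\frac{H'(\xi)}{H(\xi)}=-2\,\frac{y(\cosh y+2)-3\sinh y}{y\sinh y}
=-\frac{2}{y\sinh y}\sum_{n\ge2}\frac{(2n-2)\,y^{2n+1}}{(2n+1)!}<0 .
\end{equation}
Hence $\ln\Rbd$ decreases with $\gamma$. It also increases from 0 to infinity as $q$ goes from 0 to
1. At fixed $\Rbd$ there is thus a unique $q(\gamma)$, and it is increasing.

Next we show that $\psi/\gamma$ decreases. Equation (\ref{eq:q}) is equivalent to
$-\ln\cos\psi=\int_q^1\gamma\tanh\gamma r\,dr$, so $\psi$ increases with $\gamma$ and decreases with
$q$. We rewrite this as
\begin{equation}
\Big(\frac\psi\gamma\Big)^2\left[\frac{-\ln\cos\psi}{\psi^2}\right]
=\int_q^1\frac{\tanh\gamma r}{\gamma}\,dr .
\label{eq:psigamma}
\end{equation}
The square bracket has positive Taylor coefficients and so grows with $\psi$, whereas the
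right-hand side falls with $\gamma$. Therefore $\psi/\gamma$ decreases with both $\gamma$ and $q$, and
hence along the curve $q(\gamma)$. By (\ref{eq:TRPB}), $\Tbd$ is strictly increasing.

It remains to find the limits. For $\gamma\to0$, Eqs.~(\ref{eq:TRPB}) and (\ref{eq:psigamma}) give
$q\to\tanh\eta$ and $\psi/\gamma\to1/\cosh\eta$, so that $\Tbd\to\mathcal{T}_0$. For
$\gamma\to\infty$ the integral (\ref{eq:H}) tends to zero at any fixed $q<1$, so $q(\gamma)\to1$.
Since $\psi<\pi/2$, we also have $\psi/\gamma\to0$, and $\Tbd\to\infty$. This completes the proof.

As a consequence, the three numbers $\Tbd$, $\Rbd$ and $|\theta|$ determine $B_1/B_2$, $N_1/N_2$ and
$|\phi|$ uniquely. In Ref.~\cite{BPRS} energy-independent ratios $B_1/B_2$ and $N_1/N_2$ were found
as the simplest way of keeping $\Tbd$ constant. We now see that fixing $\Tbd$ and $\Rbd$ still leaves
a one-parameter family of shapes, and that the missing condition is supplied by $\theta$.

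\renewcommand{\arraystretch}{1.3}
\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$B_1/B_2$ & $q$ & $\psi/\gamma$ & $\Tbd$ for $\theta=\pi\beta/4$ & $|\theta|$ for $\Tbd=1.355$\\\hline
$\to1$ & 0.7924 & 0.610 & 1.331 & 0.142\\
2      & 0.7925 & 0.598 & 1.337 & 0.140\\
3.57   & 0.7933 & 0.572 & 1.352 & 0.133\\
5      & 0.7946 & 0.552 & 1.365 & 0.128\\\hline
\end{tabular}
\caption{Solutions of Eqs.~(\ref{eq:q}) and (\ref{eq:TRPB}) for $\Rbd=1.77$ and $\beta=0.1686$.}
\label{tab:T}
\end{table}
\renewcommand{\arraystretch}{1.0}

Table~\ref{tab:T} shows that the dependence on $B_1/B_2$ is weak, so a rough value of this ratio is
sufficient. We take it from the fit of (\ref{eq:PB}) to 270 TOTEM points in the dip-bump region
(``FIT~1'' in Table~I of Ref.~\cite{VGPR}, $\chi^2/{\rm ndof}=1.1$), which has
\begin{equation}
\frac{N_1}{N_2}=\frac{9.36\pm0.06}{0.59\pm0.01}\,,\qquad
\frac{B_1}{B_2}=\frac{5.42\pm0.02}{1.52\pm0.02}\,,\qquad |\phi|=2.77\pm0.01 .
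\label{eq:fit}
\end{equation}
Using only $B_1/B_2=3.57$, together with $\Rbd$ and Eq.~(\ref{eq:thetapred}), we obtain
\begin{equation}
\Tbd=1.352\pm0.006\pm0.010 ,
\label{eq:Tpred}
\end{equation}
in agreement with the measured $1.355\pm0.011$.

The same test can be made directly on the angle. The fit (\ref{eq:fit}) had a free phase and no
constraint from crossing. Ignoring correlations between its parameters, Eq.~(\ref{eq:thetaPB}) gives
\begin{equation}
|\theta_0|=0.134\pm0.004 ,
\label{eq:thetafit}
\end{equation}
to be compared with $\pi\beta/4=0.132$.

The accuracy of this test is limited by our knowledge of $\beta$. We have used the value fitted to
the dip positions, because this is the quantity in the sum rule. The exponent $\beta=0.1806$, which
comes from aligning entire distributions \cite{BRS} and was imposed in the fit (\ref{eq:fit}), would
give $\theta_0=0.142$ and $\Tbd=1.377$. Moreover, the errors quoted by TOTEM for the dip positions at
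2.76 and 13~TeV \cite{T276,T13} are larger than those of Ref.~\cite{BPRS}. These two points alone
give $\beta=0.168\pm0.035$, which is the same central value with a 20\% uncertainty.

\section{Other scaling laws and the odderon}
\label{sec:other}

Any variable $s^a|t|^b$ from the family of Ref.~\cite{BPRS} is a function of $s^{a/b}|t|$, so only
$a/b=\beta/2$ is observable. Equation (\ref{eq:power}) fixes this remaining parameter,
$a/b=(\theta_0+\bar\theta_0)/\pi$.

Geometrical scaling requires $g=f^2$, i.e.\ $\alpha=2\beta\simeq0.34$, and ties the depth of the dip
to the forward ratio through $\rho\simeq\theta$ \cite{DdDK,P25}. Neither $\alpha$ nor $\rho$ enters
our relations. They therefore remain valid for the observed $\alpha\simeq0.66$ and in the presence
of scaling violations at small $|t|$. For $\theta\to0$ at fixed $\Tbd$, Eq.~(\ref{eq:T0}) reduces to
\begin{equation}
\Rbd\simeq\frac{(\Tbd-1)^2}{e^2\,\theta^2}\,.
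\end{equation}
This is the $1/\rho^2$ law of Ref.~\cite{P25}, with the coefficient now expressed through $\Tbd$. At
the LHC the leading term is not sufficient. For $\Tbd=1.355$ and $\theta=\pi\beta/4$ it gives
$\Rbd\simeq1.0$, whereas the full Eq.~(\ref{eq:T0}) gives 1.90 and Eq.~(\ref{eq:TRPB}) with
$B_1/B_2=3.57$ gives 1.78.

Let us now allow for $C$-odd exchange. Since $\theta(s_1)=\theta(s_2)$, Eq.~(\ref{eq:SR2}) gives
$\langle\ln|\bar z|\rangle=\langle\ln|z|\rangle$. From (\ref{eq:withodd}) and (\ref{eq:thetafit}) we
find
\begin{equation}
\langle\bar\theta\rangle=
\begin{cases}
0.131\pm0.006\pm0.016 & \text{for }\theta_0>0,\\
0.398\pm0.006\pm0.016 & \text{for }\theta_0<0.
\end{cases}
\label{eq:two}
\end{equation}
No $p\bar p$ data and no parametrization of the odderon have been used here. In the first solution
the odderon has, on average, no visible effect on the angle. In the second it reverses the sign of
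$\theta$, and the agreement of $|\theta_0|$ with $\pi\beta/4$ is an accident. The $pp$ cross section
cannot exclude this second solution, but it does exclude the values in between.

To interpret the first solution we need an assumption about the $p\bar p$ background. Suppose that it
has the ratios $N_1/N_2$ and $B_1/B_2$ of Eq.~(\ref{eq:fit}). The dip then disappears when
$\sin\psi=\tanh\gamma$, which corresponds to $|\bar\theta|=0.21$. The $p\bar p$ weight is positive and
$\bar\theta$ is continuous, so an average of 0.13 means that the shoulder seen at the Tevatron cannot
persist at all energies. This does not contradict Ref.~\cite{D0TOTEM}, since only 13\% of the weight
lies below 2~TeV. It indicates that a $p\bar p$ dip should appear at higher energies. With the larger
TOTEM errors on the dip positions, however, the significance of this statement drops to about
$1.4\sigma$.

If the $p\bar p$ cross section itself scales, as argued in Ref.~\cite{VGPR}, then $\bar\theta$ is
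constant and is given by (\ref{eq:power}). With the same background and $\theta_0>0$, the central
value of the $p\bar p$ bump-to-dip ratio is 1.8 for $\beta=0.1686$ and 1.4 for $\beta=0.1806$. The
Tevatron value is $1.0\pm0.2$ \cite{D0TOTEM}. On this branch a scaling odderon can therefore fill the
dip only in part.

\section{Summary and conclusions}
\label{sec:summary}

We have asked whether the three numbers $\Tbd$, $\Rbd$ and $\beta$, which characterize the scaling of
elastic $pp$ scattering at the LHC, are independent. They are linked through the complex zero behind
the dip. Its angle can be read from the shape of the cross section at one energy,
Eq.~(\ref{eq:bracket}), and the sum of the $pp$ and $p\bar p$ angles is fixed by the motion of the
dip, Eq.~(\ref{eq:SR1}). Apart from standard analyticity and crossing, the sum rule requires only
that this zero stay isolated in a finite range of complex energies.

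For a $C$-even amplitude, scaling of the cross section implies a power law with $\beta=4\theta/\pi$.
The angle extracted from the TOTEM data is $0.134\pm0.004$, while $\pi\beta/4=0.132$. Equivalently,
the position ratio is predicted to be $1.352\pm0.006\pm0.010$, with the errors of Ref.~\cite{BPRS} on
$\beta$ and the assumption (\ref{eq:Lambda}). If an odderon is admitted, the same data restrict its
average effect on the $p\bar p$ zero to the two solutions (\ref{eq:two}).

Our result accounts for the value of $\Tbd$ at the LHC. It does not explain why the same value is
found at the ISR, where the low-energy arc in (\ref{eq:master}) is not under control. Geometrical
scaling does not guarantee this equality either, once the real part is kept to all orders. For
example, the amplitude $(1-\tau)e^{-2.17\tau}$ with $\tau=x/z$ has $\Tbd=1.46$ for $\theta\to0$, but
$\Tbd\simeq1.355$ for $\theta=0.142$. The most useful next measurement would be a precise
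determination of the dip and the bump at $W\simeq1$--$3$~TeV, which would fix both $\beta$ and the
energy dependence of $\theta$.

\end{document}
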